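# Energy, contact, and density profiles of one-dimensional fermions in a harmonic trap via a rigorous large-$N$ expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground-state energy of $N$ unpolarized spin-1/2 fermions with a contact interaction in a one-dimensional harmonic trap. At any fixed coupling $g$ of either sign, the proved error is $O(\sqrt N\ln^2N)$. The energy is of order $N^2$, and this error is far below the Fermi energy of a single particle. The expansion is uniform for $|g|$ up to a small multiple of $\sqrt N$. It yields two terms of Tan's contact and the leading interaction correction to the density profile. In particular, the contact per particle does not saturate, but grows as $\sqrt N$. We also show that the attractive ground state has exponentially small overlap with the oscillator Slater determinant. The proof uses neither the Bethe ansatz nor the local density approximation.

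## I. Introduction

The one-dimensional Fermi gas with a delta-function interaction is solved by the Bethe ansatz [1], but a harmonic trap destroys that solution. Only the trapped two-body problem is known in closed form [2]. Berger, Anderson, and Drut [3] therefore computed the energy, contact, and density profile by lattice Monte Carlo. They reached $N=20$, with statistical errors of 1–5% and lattice errors of up to about 10%, and found a contact per particle that hardly depends on $N$. They also stressed that the usual route to larger $N$, the local density approximation (LDA), lacks error control.

In this work we obtain all three observables at large $N$ with proved errors. In oscillator units, with $g>0$ for attraction, the energy at fixed $g$ is

$$
E=\frac{N^2}{4}-\frac{4}{3\pi^2}\,gN^{3/2}-\Big(\frac1{24}+\frac1{2\pi^2}-\frac4{\pi^4}\Big)g^2N+O\big(\sqrt N\ln^2N\big). \tag{1}
$$

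This is not ordinary perturbation theory, because the mean field $g\sqrt N$ is much larger than the level spacing. We separate a window of about $g\sqrt N$ levels around the Fermi surface and solve it nonperturbatively by a phase transformation, the one-body form of bosonization [4]. The remaining levels are treated by completing a square with cubic fermionic operators. That idea comes from work of Christiansen, Giacomelli, Hainzl, Nam, and Seiringer on homogeneous three-dimensional gases [5].

Previous approaches to the trapped gas include the LDA built on the Bethe ansatz [6] and coupled-cluster calculations up to $N=80$ [7]. The latter found that the energy approaches the LDA remarkably fast. The term of first order in $g$ is known for every $N$ [8], and the weak-coupling expansion of the homogeneous Bethe integral equation is rigorous [9]. Inserting that expansion into the LDA predicts the coefficients in Eq. (1), but gives no estimate of the error. Among rigorous many-body results, Gamet [10] obtained the leading-order energy of trapped attractive fermions whose interaction range exceeds the particle spacing. Second-order correlation energies have been established for translation-invariant gases [5,11]. To our knowledge, no earlier result controls the trapped contact gas to order $N$.

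## II. Hamiltonian and many-body method

We set $\hbar=m=\omega=1$ and take $M=N/2$ particles of each spin, with

$$
H=\sum_i h_i-g\sum_{i\in\uparrow,\,j\in\downarrow}\delta(x_i-x_j)-\lambda\sqrt N\sum_i\xi(x_i/\sqrt N),\qquad h=\tfrac12(p^2+x^2).
$$

Here $g=2a_{\rm HO}/a_0$, as in Ref. [3]. The last term is a probe used to extract the density, and the physical system has $\lambda=0$. The real function $\xi$ is smooth and compactly supported, with $|\xi|\le1$. Define

$$
G=1+|g|,\qquad L=\ln(\sqrt N/G),\qquad R=G^3\sqrt N\,L^2 .
$$

We assume $|\lambda|\le G\le c\sqrt N$, where $c$ is a small absolute constant. Then $L\ge1$ and $\ln N\le4GL$. Constants denoted by $C$, or implied by $O(\cdot)$, depend at most on $\xi$.

We keep only oscillator levels $k\le k_{\max}$, so that Fock space is finite-dimensional. All bounds are uniform for large $k_{\max}$. They pass to the continuum because the oscillator determinants span a form core for $H$.

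### A. Separation of scales

Let $\phi_k$ be the oscillator orbitals, $\varepsilon=h-M$, and $e_k=|k+\frac12-M|$. We use the standard bound [12]

$$
\phi_k(x)^2\le C\,(1+|2k+1-x^2|)^{-1/2}. \tag{2}
$$

Summing it over levels gives

$$
\rho_t(x):=\sum_{e_k<t}\phi_k(x)^2\le\frac{Ct}{\sqrt{t+|N-x^2|}}\le C\sqrt t,\qquad \sum_ke^{-se_k}\phi_k(x)^2\le\frac C{\sqrt s}. \tag{3}
$$

The free density of one spin state, $n_0=\sum_{k<M}\phi_k^2\le C\sqrt N$, is the mean eigenvalue density of the Gaussian unitary ensemble. Let $n_{\rm sc}=\pi^{-1}\sqrt{(N-x^2)_+}$. Götze and Tikhomirov [13] proved that $|\int_{-\infty}^x(n_0-n_{\rm sc})|\le C$ uniformly in $x$ and $N$. Also $n_0'=-\sqrt N\phi_M\phi_{M-1}$, so $\int|n_0'|\le\sqrt N$. Integration by parts then gives

$$
\int(n_0-n_{\rm sc})^2=O(\sqrt N),\qquad \int n_0^2=\frac{4N^{3/2}}{3\pi^2}+O(\sqrt N). \tag{4}
$$

Set $\Lambda=\lceil16C_0G\sqrt N\rceil$. The absolute constant $C_0\ge1$ is fixed by estimates below that do not depend on $\Lambda$. We choose $c$ afterwards, small enough that $\eta:=\Lambda/N\le1/8$. Then $R$ is comparable to $G^2\Lambda L^2$, and Eq. (3) gives

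$$
\|\rho_\Lambda\|_2^2\le C\Lambda^2L/\sqrt N. \tag{5}
$$

The $2\Lambda$ levels with $e_k<\Lambda$ form the *window*, with projector $P$. The levels above and below it are called *high*, with projectors $P_+$ and $P_-$. Put $a_k=c_k$ above the window and $a_k=c_k^\dagger$ below it, and define

$$
\mathcal N=\sum_{\rm high}a_k^\dagger a_k,\qquad K=\sum_{\rm high}e_k\,a_k^\dagger a_k ,
$$

where the sums include spin.

Let $\Pi$ project on the levels $k<M$. For a state with one-body density matrices $\gamma_\sigma$, put $Q_\sigma=\gamma_\sigma-\Pi$ and $\delta n_\sigma=\hat n_\sigma(x)-n_0(x)$. Then, exactly,

$$
\langle H\rangle=E_1+\sum_\sigma{\rm Tr}\,(P\varepsilon P-u)Q_\sigma+\langle K+V\rangle, \tag{6}
$$

where

$$
u=gn_0+\lambda\sqrt N\,\xi(x/\sqrt N),\qquad V=-g\int\delta n_\uparrow\delta n_\downarrow\,dx,
$$

$$
E_1=M^2-g\int n_0^2-2\lambda\sqrt N\int\xi(x/\sqrt N)\,n_0\,dx .
$$

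### B. Levels near the Fermi surface

We smooth the edges of the semicircle by setting

$$
f(t)=\pi^{-1}\sqrt{(1-t^2)_+}\;\zeta\big((1-t^2)/\eta\big),
$$

where $\zeta$ is smooth and rises from 0 on $(-\infty,1]$ to 1 on $[2,\infty)$. Define

$$
w(\theta)=\sqrt N\,[gf(\cos\theta)+\lambda\xi(\cos\theta)].
$$

Identifying level $k$ with $e^{ik\theta}$, we regard $w$ as a multiplication operator on $\ell^2(\mathbb Z)$. Let $\bar w$ and ${\rm Var}\,w$ be its mean and variance over $\theta$, and let $\tilde w=w-\bar w$. We require $C_0$ to be large enough that $\|u-\bar w\|$ and $\|\tilde w\|$ are at most $C_0G\sqrt N\le\Lambda/16$.

For $Q=\gamma-\Pi$ with $0\le\gamma\le1$, let $N_Q={\rm Tr}\,P_+Q-{\rm Tr}\,P_-Q$. Thus $\langle\mathcal N\rangle=N_{Q_\uparrow}+N_{Q_\downarrow}$.

**Lemma 1.**

(a) If ${\rm Tr}\,Q=0$, then $|{\rm Tr}\,uQ-{\rm Tr}\,P\tilde wPQ|\le\frac\Lambda8N_Q+CR$.

(b) For every such $\gamma$, ${\rm Tr}\,P(\varepsilon-\tilde w)PQ\ge-\frac12{\rm Var}\,w$. Some Slater determinant of $\Lambda$ window orbitals attains this bound to within $CR$.

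*Proof.* The inequality $\gamma^2\le\gamma$ gives $Q^2\le(1-\Pi)Q(1-\Pi)-\Pi Q\Pi$, as in Ref. [14]. Hence $\sum_\pm\|QP_\pm\|_{\rm HS}^2\le N_Q$.

Decompose a bounded Hermitian operator $O$ into blocks with respect to $P_-,P,P_+$. The two high diagonal blocks contribute at most $\|O\|N_Q$ to $|{\rm Tr}\,OQ|$. The off-diagonal blocks contribute at most $CD(O)\sqrt{N_Q}$, where $D(O)^2=\sum_\pm\|[P_\pm,O]\|_{\rm HS}^2$. Therefore

$$
|{\rm Tr}\,OQ-{\rm Tr}\,POPQ|\le\big(\|O\|+\tfrac\Lambda{16}\big)N_Q+CD(O)^2/\Lambda . \tag{7}
$$

Appendix A shows that

$$
D(u)^2\le C\Lambda R,\qquad \|P(u-w)P\|_1\le CR, \tag{8}
$$

where $\|\cdot\|_1$ is the trace norm. Part (a) follows by taking $O=u-\bar w$.

For (b), work on $\ell^2(\mathbb Z)$, where $\varepsilon=-i\partial_\theta+\frac12-M$, and fill all levels below the window. The smooth periodic function $v=\exp(i\int_0^\theta\tilde w)$ satisfies $\varepsilon-\tilde w=v\varepsilon v^\dagger$. Thus

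$$
{\rm Tr}\,(\varepsilon-\tilde w)Q={\rm Tr}\,\varepsilon(v^\dagger\gamma v-\Pi)-{\rm Tr}\,\varepsilon(v^\dagger\Pi v-\Pi).
$$

The first trace on the right is nonnegative, since $\varepsilon$ is negative exactly on the range of $\Pi$. In terms of Fourier coefficients, the second is $\frac12\sum_nn^2|v_n|^2=\frac12{\rm Var}\,w$. This proves the lower bound.

Equality holds on $\ell^2(\mathbb Z)$ for $\gamma_*=v\Pi v^\dagger$, and ${\rm Tr}\,Q_*=\sum_nn|v_n|^2=0$. Since $|w|+|w'|\le CG\sqrt N$, we have $D(\tilde w)^2=4\sum_{n>0}n|w_n|^2\le CG^2N$. Equation (7) now gives

$$
-\tfrac12{\rm Var}\,w\ge{\rm Tr}\,P(\varepsilon-\tilde w)PQ_*+\tfrac78\Lambda N_{Q_*}-CR .
$$

Together with the lower bound, this shows that $\Lambda N_{Q_*}\le CR$ and that $P\gamma_*P$ is optimal to within $CR$. Its trace differs from $\Lambda$ by at most $N_{Q_*}$, and correcting the trace costs at most $2\Lambda N_{Q_*}$. Finally, a linear functional on $\{0\le\gamma\le1,\ {\rm Tr}\,\gamma=\Lambda\}$ is minimized by a projector. ∎

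### C. Levels far from the Fermi surface

For each spin, write the field operator as $\ell+b+d^\dagger$. Here $\ell(x)$ is the window part, while $b(x)$ and $d(x)$ are the sums of $\phi_k(x)a_k$ above and below the window. Then

$$
\delta n=\nu+Y^\dagger+Y+b^\dagger b-d^\dagger d,\qquad Y^\dagger=b^\dagger d^\dagger+b^\dagger\ell+\ell^\dagger d^\dagger .
$$

The operator $\nu(x)$ is $\ell^\dagger\ell$ minus its free expectation, so $\|\nu(x)\|\le\rho_\Lambda(x)$.

Let $A^\dagger$ consist of the five terms of $-g\int Y_\uparrow^\dagger Y_\downarrow^\dagger$ that contain at most one window field. Let $A_4^\dagger$ be the single term that contains none. Put $\kappa=C_0G/\sqrt N\le\frac12$.

**Lemma 2.** For $C_0$ large enough, every state satisfies

$$
|\langle V-A-A^\dagger\rangle|\le\tfrac\Lambda{16}\langle\mathcal N\rangle+\kappa\langle K\rangle+CR .
$$

*Proof.* For a normalized state $\Psi$, write $[F]^2=\int\|F(x)\Psi\|^2dx$ and $\mathcal M=\sqrt N\langle\mathcal N\rangle+\langle K\rangle/\sqrt N$. We have $[b]^2,[d]^2\le\langle\mathcal N\rangle$. By Eq. (3), $\|d(x)\|$ and $\|\ell(x)\|$ are at most $CN^{1/4}$.

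Split $b=\sum_{j\ge0}b_j$, where $b_0$ contains the levels with $e_k<N$, and $b_j$ those with $2^{j-1}N\le e_k<2^jN$. Group the terms of $b_\uparrow b_\downarrow$ by the larger index $j$, and bound the other factor in norm by $C(2^jN)^{1/4}$. This gives

$$
[b_\uparrow b_\downarrow]\le CN^{1/4}\langle\mathcal N\rangle^{1/2}+C\sum_{j\ge1}(2^jN)^{-1/4}\langle K\rangle^{1/2}\le C\mathcal M^{1/2}.
$$

Consequently, a product $F$ of $m\ge1$ high annihilation fields satisfies $[F]\le CN^{(m-2)/4}\mathcal M^{1/2}$.

The terms of $\int\delta n_\uparrow\delta n_\downarrow$ not included in $A+A^\dagger$ are of three kinds.

1. The term $\nu_\uparrow\nu_\downarrow$ is bounded by $\|\rho_\Lambda\|_2^2$.
2. Some terms contain $m\ge1$ high creation fields and $m'\ge1$ high annihilation fields. Move these to the left and right, respectively. The window factors have norm at most $CN^{(4-m-m')/4}$, so Cauchy–Schwarz gives the bound $C\mathcal M$.
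3. In the other terms the high fields are all creation fields or all annihilation fields, and there is a factor $\nu$ or a pair of window fields. That factor has norm at most $\rho_\Lambda(x)$, so the term is bounded by $C\|\rho_\Lambda\|_2\mathcal M^{1/2}$.

The total is at most $C(\mathcal M+\|\rho_\Lambda\|_2^2)$, with $C$ independent of $\Lambda$. Multiply by $|g|$ and use Eq. (5). ∎

The errors in Lemmas 1 and 2 will be absorbed by shifting the high levels. Define

$$
\tilde e_k=(1\pm\kappa)(e_k\pm\Lambda/2),\qquad K^\pm=\sum_{\rm high}\tilde e_k\,a_k^\dagger a_k .
$$

Then $e_k/4\le\tilde e_k\le4e_k$, and

$$
\pm(K^\pm-K)\ge\kappa K+\tfrac\Lambda4\mathcal N . \tag{9}
$$

Fix a sign, let $\mathcal A$ be either $A$ or $A_4$, and set

$$
B^\dagger=\int_0^\infty e^{-\tau K^\pm}\mathcal A^\dagger e^{\tau K^\pm}d\tau,\qquad T_k^\dagger=[a_k,B^\dagger].
$$

The operator $B^\dagger$ commutes with every $a_k^\dagger$. Hence $\sum_k\tilde e_ka_k^\dagger T_k^\dagger=[K^\pm,B^\dagger]=\mathcal A^\dagger$, which gives the identity

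$$
K^\pm+\mathcal A+\mathcal A^\dagger=\sum_k\tilde e_k\,(a_k+T_k^\dagger)^\dagger(a_k+T_k^\dagger)-\sum_k\tilde e_k\,T_kT_k^\dagger . \tag{10}
$$

The last sum is almost a constant.

**Lemma 3.** For either sign and either choice of $\mathcal A$, every state satisfies

$$
\Big|\sum_k\tilde e_k\langle T_kT_k^\dagger\rangle-\frac{g^2N}{24}\Big|\le Cg^2L\big(\langle\mathcal N\rangle+\Lambda\big).
$$

The proof is in Appendices B and C. For small $c$, the right side is at most $\frac\Lambda{16}\langle\mathcal N\rangle+CR$.

## III. Analysis and results

### A. Ground-state energy and contact

Put

$$
\alpha_1=\frac4{3\pi^2}\approx0.13509,\qquad \alpha_2=\frac1{24}+\frac1{2\pi^2}-\frac4{\pi^4}\approx0.05126 .
$$

**Theorem 1.** There is an absolute constant $c>0$ such that, for every even $N$ and every real $g$ with $G\le c\sqrt N$, the ground-state energy at $\lambda=0$ is

$$
E(g)=\frac{N^2}4-\alpha_1gN^{3/2}-\alpha_2g^2N+O\big(G^3\sqrt N\,L^2\big). \tag{11}
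$$

More generally, for $|\lambda|\le G$ and $\theta$ uniformly distributed on $[0,\pi]$,

$$
E(g,\lambda)=E_1-N\,{\rm Var}\Big[\frac g\pi\sin\theta+\lambda\xi(\cos\theta)\Big]-\frac{g^2N}{24}+O(R). \tag{12}
$$

*Proof.* By Eq. (6) and Lemmas 1(a) and 2, every state satisfies

$$
\Big|\langle H\rangle-E_1-\sum_\sigma{\rm Tr}\,P(\varepsilon-\tilde w)PQ_\sigma-\langle K+A+A^\dagger\rangle\Big|\le\tfrac{3\Lambda}{16}\langle\mathcal N\rangle+\kappa\langle K\rangle+CR. \tag{13}
$$

*Lower bound.* Lemma 1(b) and Eq. (9) give

$$
\langle H\rangle\ge E_1-{\rm Var}\,w+\langle K^-+A+A^\dagger\rangle+\tfrac\Lambda{16}\langle\mathcal N\rangle-CR .
$$

Drop the nonnegative squares in Eq. (10) and apply Lemma 3. The result is $\langle H\rangle\ge E_1-{\rm Var}\,w-g^2N/24-CR$.

*Upper bound.* Let $\Phi$ have all levels below the window filled, all levels above it empty, and the determinant of Lemma 1(b) in the window for each spin. Construct $B^\dagger$ from $K^+$ and $A_4$, and take the coupled-cluster state $\Psi\propto e^{-B^\dagger}\Phi$.

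This state has $M$ particles of each spin and the same window density matrices as $\Phi$. Its window particle number is definite, so $\langle A\rangle=\langle A_4\rangle$. Moreover, $T_k^\dagger$ commutes with $B^\dagger$ and $a_k\Phi=0$, so

$$
(a_k+T_k^\dagger)\Psi=0
$$

for every high level. All squares in Eq. (10) therefore vanish. Equations (9) and (13) and Lemma 3 give $\langle H\rangle\le E_1-{\rm Var}\,w-g^2N/24+CR$.

Replacing $f(\cos\theta)$ by $|\sin\theta|/\pi$ changes ${\rm Var}\,w$ by $O(G^2N\eta)=O(R)$. This proves Eq. (12). Equation (11) follows from Eq. (4) and ${\rm Var}(\sin\theta)=\frac12-4/\pi^2$. ∎

At fixed $g$, the relative error is $O(N^{-3/2}\ln^2N)$. In the thermodynamic limit with $g/\sqrt N$ fixed and small, the theorem gives $E/N^2$ through second order in that parameter. The next term predicted by the LDA is of order $g^3\sqrt N$. We therefore expect, but do not prove, that only the logarithms in the remainder can be removed.

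The formula is already close at $N=2$. There it gives $1-0.382g-0.103g^2$, while the exact solution [2] begins $1-0.399g-0.110g^2$.

In the convention of Ref. [3], the contact is $\mathcal C=2\,\partial E/\partial a_0=g^2I$, where $I=\sum_{i\in\uparrow,j\in\downarrow}\langle\delta(x_i-x_j)\rangle$.

**Corollary 2.** After decreasing $c$ if necessary,

$$
\frac{\mathcal C}N=g^2\Big[\alpha_1\sqrt N+2\alpha_2g+O\big(G^{3/2}N^{-1/4}L\big)\Big].
$$

*Proof.* The variational principle gives, for $t>0$,

$$
\frac{E(g-t)-E(g)}t\le I\le\frac{E(g)-E(g+t)}t .
$$

Insert Eq. (11) with $t=\sqrt{R/N}$, which is at most $G/2$ for small $c$. The error in $I$ is $O(R/t+Nt)=O(\sqrt{NR})$. ∎

The near-independence of $\mathcal C/N$ on $N$ reported in Ref. [3] thus cannot persist. At every fixed nonzero coupling, the contact per particle diverges as $\sqrt N$.

### B. Density profiles

Let $n(x)$ be the total ground-state density at $\lambda=0$.

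**Corollary 3.** For every smooth, compactly supported $\xi$,

$$
\int\xi\Big(\frac x{\sqrt N}\Big)\big[n(x)-2n_0(x)\big]dx=\frac{2g\sqrt N}{\pi^2}\int_{-1}^1\xi(t)\Big[1-\frac2{\pi\sqrt{1-t^2}}\Big]dt+O\big(G^{3/2}N^{1/4}L\big).
$$

*Proof.* By linearity we may assume $|\xi|\le1$. The variational principle places $\sqrt N\int\xi(x/\sqrt N)\,n\,dx$ between the two difference quotients of $-E(g,\lambda)$ at $\lambda=0$. Insert Eq. (12) with $\lambda=\pm\sqrt{R/N}$. The linear term of the variance is

$$
\frac{2g\lambda}{\pi^2}\int_0^\pi\Big(\sin\theta-\frac2\pi\Big)\xi(\cos\theta)\,d\theta ,
$$

and the substitution $t=\cos\theta$ gives the claim. ∎

This quantifies the compression of the cloud seen in Ref. [3]. To leading order, attraction raises the coarse-grained density for $|x|<\sqrt{(1-4/\pi^2)N}\approx0.771\sqrt N$ and lowers it in the rest of the cloud.

### C. Overlap with the oscillator determinant

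The projection method of Ref. [3] starts from the free ground state $\Omega$. Theorem 1 limits the weight of the true ground state $\Psi$ in that trial state.

**Corollary 4.** After decreasing $c$ if necessary, for $g>0$,

$$
|\langle\Omega|\Psi\rangle|^2\le\exp\Big[-\frac{4g^2N}{9\pi^4}+CR\ln N\Big].
$$

*Proof.* Let $W=\frac12\sum_ix_i^2$, and let $\langle\cdot\rangle_s$ denote the normalized expectation in $e^{sW}\Psi$, for $0<s\le\frac14$. Agmon's argument [15] shows that this vector has finite energy and that $\langle H\rangle_s=E+s^2\langle W\rangle_s$.

Use it as a trial state for trap frequency $\omega=1-s$. By scaling, the ground-state energy there is $\omega E(g/\sqrt\omega)$. Hence $2s(1-s)\langle W\rangle_s\le E(g)-\omega E(g/\sqrt\omega)$, and Eq. (11) gives

$$
\frac d{ds}\ln\|e^{sW}\Psi\|=\langle W\rangle_s\le\frac{M^2}{2(1-s)}-\frac{\alpha_1gN^{3/2}}4+\frac{CR}s .
$$

Integrate this inequality, using the monotonicity of $\langle W\rangle_s$ on the interval $s<1/N$. Scaling also gives $\|e^{-sW}\Omega\|^2=(1+s)^{-M^2}$. By Cauchy–Schwarz,

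$$
\ln|\langle\Omega|\Psi\rangle|\le-\frac{M^2}2\ln(1-s^2)-\frac{\alpha_1gN^{3/2}}4s+CR\ln N .
$$

The choice $s=\alpha_1g/\sqrt N$ completes the proof. ∎

## IV. Summary and conclusions

We have determined the ground-state energy of the trapped contact gas at any fixed coupling to within $O(\sqrt N\ln^2N)$. We have also obtained controlled expansions of the contact and the density profile. In this regime the results establish the accuracy of the LDA to well below the Fermi energy, and they show that the contact per particle grows without bound.

The results have three limitations. The constants in the error terms have not been evaluated, so they do not replace numerical benchmarks at small $N$. The strongly paired regime $g\gtrsim\sqrt N$ is not covered. Finally, the density statement is coarse-grained and does not resolve the shell oscillations.

## Appendix A: Estimates for the mean field

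We prove Eq. (8). Write $u=U+gr$, with

$$
U=\sqrt N\,(gf+\lambda\xi)(x/\sqrt N),\qquad r=n_0-\sqrt Nf(x/\sqrt N).
$$

**The remainder $r$.** Equation (4) gives $\|r\|_2^2\le C(\sqrt N+N^{3/2}\eta^2)\le C\Lambda^2/\sqrt N$. Therefore

$$
D(r)^2\le C\int r^2\rho_N\le C\Lambda^2,\qquad \|PrP\|_1\le\int|r|\rho_\Lambda\le C\Lambda^2L/\sqrt N .
$$

These bounds suffice for the contribution of $gr$ to Eq. (8).

**Commutators with $U$.** Let $\Delta(t)=\eta+\min(1,|1-t^2|)$. Then $|f^{(j)}|\le C\Delta^{1/2-j}$ for $0\le j\le3$. In particular, $f$ is uniformly Hölder continuous with exponent $1/2$. Use the derivative bound when $|t-t'|$ is small compared with $\max(\Delta(t),\Delta(t'))$, and the Hölder bound otherwise. This gives

$$
\Big|\frac{U(x)-U(y)}{x-y}\Big|\le CG\,\Delta(x/\sqrt N)^{-1/4}\Delta(y/\sqrt N)^{-1/4}.
$$

By the Christoffel–Darboux formula, the projector on the lowest $m=M\pm\Lambda$ levels has kernel

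$$
\sqrt{m/2}\;\frac{\phi_m(x)\phi_{m-1}(y)-\phi_{m-1}(x)\phi_m(y)}{x-y}.
$$

For $k\in\{m-1,m\}$, Eq. (2) gives

$$
\int\phi_k^2\,\Delta(x/\sqrt N)^{-1/2}dx\le C+C\sqrt N\int\frac{dx}{1+|2k+1-x^2|}\le C\ln N .
$$

Hence $D(U)^2\le CG^2N\ln^2N\le C\Lambda R$.

**Comparison of $U$ and $w$.** On $\ell^2(\mathbb Z)$, let $X$ be the matrix of $x/\sqrt N$, extended by zero to $k<0$, and let $X_0=\cos\theta$. Their off-diagonal entries are $\frac12\sqrt{(k+1)_+/M}$ and $\frac12$. Thus $\|(X-X_0)\psi\|\le C\|\varepsilon\psi\|/N$.

For $z=t+iy$ with $0<|y|\le2$, Eq. (3) gives

$$
\|P(X-z)^{-1}\|_{\rm HS}^2\le C\Lambda\int\frac{dt'}{|1-t'^2|^{1/2}\,|t'-z|^2}\le C\Lambda|y|^{-3/2}.
$$

The substitution $t'=\cos\theta$ gives the same bound for $X_0$. Since $\|[\varepsilon,X_0]\|\le1$, we also have

$$
\|\varepsilon(X_0-z)^{-1}P\|_{\rm HS}\le(\Lambda+|y|^{-1})\,\|(X_0-z)^{-1}P\|_{\rm HS}.
$$

The resolvent identity now yields

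$$
\big\|P[(X-z)^{-1}-(X_0-z)^{-1}]P\big\|_1\le C\eta\,|y|^{-3/2}(\Lambda+|y|^{-1}).
$$

Apply the Helffer–Sjöstrand formula [16], which represents $f(X)$ as the integral of the resolvent against $\bar\partial$ of an extension of $f$ to the plane. Take the extension $(f+iyf'-\frac12y^2f'')\chi(y/\Delta(t))$, where $\chi$ is smooth, even, supported in $[-1,1]$, and equal to 1 near zero. Its $\bar\partial$ derivative is supported in $|y|\le\Delta$ and bounded by $Cy^2\Delta^{-5/2}$. Therefore

$$
\|P[f(X)-f(X_0)]P\|_1\le C\eta\int_{-1}^1\big(\Lambda\Delta^{-1}+\Delta^{-2}\big)dt\le C\eta\Lambda L,
$$

where we used $\eta\Lambda\ge1$. The same argument applies to $\xi$ with $\Delta\equiv1$. It follows that $\|P(U-w)P\|_1\le CG\sqrt N\,\eta\Lambda L\le CR$.

## Appendix B: The remainder after completing the square

Write $\circ$ for the pointwise product of kernels. We use the Schur product bound

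$$
\|F(h)\circ O\|\le\|O\|\,\sup_x|F|(h)(x,x). \tag{14}
$$

It follows by writing $F(h)(x,y)$ as an inner product of two vectors whose squared norms are bounded by that supremum.

Let $C_p(s)$ and $C_h(s)$ be the kernels $\sum e^{-s\tilde e_k}\phi_k(x)\phi_k(y)$, summed above and below the window respectively. Define

$$
S^\pm=\int_0^\infty ds\iint C_p(s)^2\,C_h(s)^2\,dx\,dy .
$$

We prove Lemma 3 with $S^\pm$ in place of $N/24$. Appendix C then evaluates $S^\pm$.

In $B^\dagger$, every high field carries the damping factor $e^{-\tau\tilde e_k}$. The operator $T_k^\dagger$ is obtained by removing one high field. Thus $\sum_k\tilde e_kT_kT_k^\dagger$ is $g^2$ times a finite sum of integrals over $\tau,\tau',x,y$. Each integrand contains three fields at $(x,\tau)$, three at $(y,\tau')$, and a kernel $-\partial_sC_p$ or $-\partial_sC_h$, where $s=\tau+\tau'$. This kernel has operator norm at most $Cs^{-1}e^{-s\Lambda/8}$.

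The fields within each triple anticommute. Use Wick's theorem to move the fields at $x$ to the right of those at $y$. Each contraction produces one of the kernels $C_p(s)$, $C_h(s)$, or $P$.

**Terms with $j\le2$ contractions.** Such a term has the form

$$
\iint\Gamma_s(x,y)\,\langle F'(y)\Psi|F(x)\Psi\rangle\,dx\,dy,
$$

where $F$ and $F'$ each contain $3-j$ fields, all of them high annihilation fields or window fields. Its modulus is at most $\|\Gamma_s\|\,[F]\,[F']$.

By Eqs. (3) and (14), each contraction costs $Cs^{-1/2}$. In each of $F$ and $F'$, estimate one field in the norm $[\,\cdot\,]$, at cost $C(\langle\mathcal N\rangle+\Lambda)^{1/2}$. Estimate each other field in operator norm, at cost $C\tau^{-1/4}$ or $C\tau'^{-1/4}$. For window fields these bounds hold with an additional power of $1+s\Lambda$, which the exponential absorbs.

There is a further gain for $s<1/N$. Every monomial of $\mathcal A$ contains at least two hole or window fields. At least one of these is therefore in the differentiated kernel, in a contraction, or estimated in operator norm. The corresponding bound can be replaced by $CN$, $C\sqrt N$, or $CN^{1/4}$, respectively. This gains at least a factor $(Ns)^{1/4}$.

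The term is thus bounded by $Cg^2(\langle\mathcal N\rangle+\Lambda)$ times

$$
\iint\frac{\min(1,Ns)^{1/4}\,e^{-s\Lambda/16}}{s^{1+j/2}(\tau\tau')^{(2-j)/4}}\,d\tau\,d\tau'\le C\int_0^\infty\min(1,Ns)^{1/4}e^{-s\Lambda/16}\,\frac{ds}s\le CL .
$$

**Fully contracted terms.** Those arising from $A_4$ sum to

$$
g^2\iint d\tau\,d\tau'\,(-\partial_s)\iint C_p^2C_h^2\,dx\,dy=g^2S^\pm .
$$

Each of the others has the form ${\rm Tr}\,P\Gamma_s$, with $\|\Gamma_s\|\le Cs^{-2}\min(1,Ns)^{1/4}e^{-s\Lambda/8}$. Since ${\rm Tr}\,P=2\Lambda$, they contribute $O(g^2\Lambda L)$.

## Appendix C: The second-order sum

We show that $S^\pm=N/24+O(\Lambda L)$. The sum converges monotonically as $k_{\max}\to\infty$, so we may remove that cutoff.

Let $J(s)=\iint C_p^2C_h^2$, now computed with the unshifted energies $e_k$. Estimate one hole kernel in trace norm and the other three by Eq. (14). This gives

$$
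J(s)\le C\min(s^{-2},N^{3/2}s^{-1/2}). \tag{15}
$$

Every excitation in $J$ has energy at least $4\Lambda$, so $J(s)\le e^{-3s\Lambda}J(s/4)$. Consequently,

$$
S^\pm=\frac1{1\pm\kappa}\int_0^\infty e^{\mp2s\Lambda}J\,ds=\int_0^\infty J\,ds+O(\Lambda L).
$$

**Semiclassical comparison.** For a real variable $\mathcal E$, put

$$
F_p(\mathcal E)=e^{-s(\mathcal E-M)}\mathbf 1_{\mathcal E>M},\qquad F_h(\mathcal E)=e^{-s(M-\mathcal E)}\mathbf 1_{\mathcal E<M}.
$$

Let ${\rm Op}\,F$ be the operator with Weyl symbol $F((x^2+p^2)/2)$. Define $J_{\rm cl}$ as $J$, but with the kernels ${\rm Op}\,F_p$ and ${\rm Op}\,F_h$.

This is an integral over one position and three momenta. The momenta satisfying $|\mathcal E-M|<t$ at a given position have measure at most $C\sqrt t$. Thus the analogue of Eq. (14) holds, with the phase-space $L^1$ norm replacing the trace norm, and $J_{\rm cl}$ also obeys Eq. (15). The ranges $s<N^{-2}$ and $s>1/\Lambda$ contribute $O(\Lambda)$ to both integrals.

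For $N^{-2}\le s\le1/\Lambda$, smooth each $F$ by setting

$$
\tilde F(\mathcal E)=\int\hat F(t)e^{-it\mathcal E}dt,\qquad \hat F(t)=\frac{\chi(\Lambda t)\,e^{itM}}{2\pi(s\mp it)},
$$

with the upper sign for $F_p$. Both $F$ and $\tilde F$ are bounded, and two integrations by parts give

$$
|F-\tilde F|\le C(1+|\mathcal E-M|/\Lambda)^{-2}.
$$

The same bound holds if $F$ is set to zero in the window.

We claim that $\|\tilde F(h)-{\rm Op}\,\tilde F\|_{\rm HS}\le C$. By Mehler's formula, $e^{-ith}$ has Weyl symbol $\sec(t/2)\,e^{-it'\mathcal E}$, where $t'=2\tan(t/2)$ and $\mathcal E=(x^2+p^2)/2$. The difference of the two symbols is therefore

$$
\int\big[\cos(t/2)\hat F(t)-\hat F(t')\big]e^{-it'\mathcal E}dt' .
$$

We have $|t-t'|\le C|t|^3$, $|\hat F|\le C/|t|$, and $|\hat F'|\le C(N/|t|+t^{-2})$. The bracket is thus at most $C(Nt^2+|t|)$, which is bounded on its support $|t|\le C/\Lambda$. Plancherel's theorem in $\mathcal E$ proves the claim.

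Now pass from $J$ to $J_{\rm cl}$ in three steps, replacing one kernel at a time. At each replacement, at least one of the other three kernels is a hole kernel.

1. Replace $C_p$ and $C_h$ by $\tilde F_p(h)$ and $\tilde F_h(h)$. Each difference has trace norm $O(\Lambda)$. By Eq. (14), the error is at most $C\Lambda s^{-1/2}\min(s^{-1/2},\sqrt N)$.
2. Replace $\tilde F(h)$ by ${\rm Op}\,\tilde F$. A hole kernel has Hilbert–Schmidt norm $O(\sqrt N)$, and the other two kernels are pointwise $O(s^{-1/2})$. The error is at most $C\sqrt N/s$.
3. Replace ${\rm Op}\,\tilde F$ by ${\rm Op}\,F$. The phase-space estimate gives the same error as in step 1.

Integration over $s$ gives a total error $O(\Lambda L+\sqrt N\ln N)=O(\Lambda L)$.

**The classical integral.** With $k_F(x)=\sqrt{(N-x^2)_+}$, rescaling the momenta gives

$$
\int_0^\infty J_{\rm cl}\,ds=\frac{\mathcal I}{(2\pi)^3}\int k_F\,dx,\qquad \mathcal I=\int\frac{dk_1\,dk_2\,dq}{q(q+k_1-k_2)} ,
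$$

where $|k_1|,|k_2|<1$ and $|k_1+q|,|k_2-q|>1$.

The two signs of $q$ contribute equally. For $q=2y>0$, the variables $k_1+y$ and $y-k_2$ both range over $(|1-y|,1+y)$. The integral of the reciprocal of their sum is

$$
j(y)=2\sum_{n\ge1}\frac{y^{2n}}{n(2n-1)}\quad(y<1),\qquad j(y)=y\,j(1/y)\quad(y>1).
$$

Hence

$$
\mathcal I=2\int_0^\infty j(y)\frac{dy}y=2\sum_{n\ge1}\Big[\frac4{(2n-1)^2}-\frac1{n^2}\Big]=\frac{2\pi^2}3 .
$$

Since $\int k_F\,dx=\pi N/2$, the classical integral equals $N/24$. This completes the proof of Lemma 3. ∎
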